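\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SU}{{\rm SU}(2)}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\cal N}}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\pagestyle{plain}
\title{Lorentzian Dynamics of Real 3-Forms\\ in Seven Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that the $S^3$ reduction of Krasnov's theory of 3-forms has a sector in which all fields are real and the 4D metric is Lorentzian. In this sector the Cauchy problem is well posed for smooth data and propagation is causal. There are exactly three polarisations, of helicities $\pm2$ and $0$. On every closed oriented 3-manifold we construct an open set of solutions, parametrise it by six free functions, and prove that its members are future geodesically complete and asymptotically de Sitter. We also give an exact de Sitter solution and prove its non-linear future stability within the reduced theory.
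\end{abstract}

\section{Introduction}

This paper continues the study of the theory of 3-forms proposed by Krasnov in \cite{K16}, \cite{K17}. The main results of \cite{K17} are that a count of constraints leaves three degrees of freedom, and that the reduction on $S^3$ is a 4D scalar-tensor theory.

That analysis is carried out in Riemannian signature. There the equations are elliptic modulo diffeomorphisms and there are no waves, so the count is formal. The description of a Lorentzian world is posed in \cite{K17} as an open problem, with the suggestion that the 3-form be allowed to become complex. We shall solve this problem with real 3-forms, and then prove that the three degrees of freedom do propagate, non-linearly and, for open sets of data, for infinite time.

\subsection{The theory and its Lorentzian sector}

A stable 3-form $\Omega$ on a 7-manifold $X$ determines a metric $g$ and a dual form ${}^*\Omega$. The action of \cite{K17} is a combination of $\int\Omega\, d\Omega$ and the volume, and its field equation is $d\Omega=\lambda\,{}^*\Omega$ with $\lambda\neq0$. Multiplying $\Omega$ by a real constant we bring this to the form
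\be\label{feq}
d\Omega=4\,{}^*\Omega .
\ee
We take $\Omega$ in the split orbit. At each point there is then a coframe $\theta,\alpha^i,\beta^i$, $i=1,2,3$, such that
\be\label{normal}
\begin{gathered}
\Omega=\theta\,\omega+C,\qquad {}^*\Omega=\tfrac12\omega^2+\theta\,\hat C,\qquad g=-\theta\cdot\theta+\alpha^i\cdot\beta^i,\\
\omega=\tfrac12\beta^i\alpha^i,\quad C=C_++C_-,\quad \hat C=C_+-C_-,\quad C_+=\tfrac12\alpha^{123},\quad C_-=\tfrac12\beta^{123}.
\end{gathered}
\ee
Juxtaposition denotes the wedge product and a dot the symmetric product. Any covector of norm $-1$ can serve as $\theta$, see \cite{CLSS}, Section 1. The metric has three positive and four negative directions.

Let $\SU$ act freely on $X$ preserving $\Omega$, with quotient $\pi:X\to M$. We call $\Omega$ {\it Lorentzian} if $g$ is negative definite on the orbits. The orbits then take up three of the four negative directions, and the quotient metric $\bar g$ on $M$ has signature $(-+++)$. This is an open condition, so it removes no fields and leaves the reduced action unchanged.

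\bigskip
\noindent{\bf Remark:} This sector can be located in the variables of \cite{K17}, Section 3.4, which include a scalar $\phi$, a positive matrix $X^{ij}$ and a vector $v$. The orbit metric found there is a positive multiple of $(1-|v|^2)^{-1/3}X^{ij}$. The base metric has one eigenvalue proportional to $(1-|v|^2)^{-1/3}$ and three proportional to $(1-|v|^2)^{2/3}$. With real cube roots, the region $|v|>1$ is Lorentzian.

\subsection{An example}

Let $\nu^i$ be the invariant coframe on the fibre and $\sigma^i$ a Maurer--Cartan coframe on a spatial $S^3$. For any triple of 1-forms write $\wt\nu^i=\frac12\epsilon^{ijk}\nu^j\nu^k$. Our conventions are $d\nu^i=\wt\nu^i$ and $d\sigma^i=-\wt\sigma^i$. With $s=\sinh t$, $c=\cosh t$ and $t>0$, the real form
\be\label{dS}
\Omega_{\rm dS}=\frac{sc}{4}\,dt\,\nu^i\sigma^i+\frac18\Big(c^4\sigma^{123}-s^4\nu^{123}+s^2c^2(\wt\nu^i\sigma^i-\nu^i\wt\sigma^i)\Big)
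\ee
solves (\ref{feq}), as is checked in the Appendix. Its metric is
\be\label{dS-metric}
g=-dt^2+\tfrac14c^2\,\sigma^i\cdot\sigma^i-\tfrac14s^2\,\nu^i\cdot\nu^i ,
\ee
so $(M,\bar g)$ is the expanding half of de Sitter space of unit radius.

\subsection{Results}

Let $\Sigma$ be a closed connected oriented 3-manifold. Every $\SU$ bundle over it is trivial, so we put $P=\Sigma\times\SU$. The initial data will be 3-forms on $P$ of the type
\be\label{C}
C=-a\,W_+^{123}+b\,W_-^{123},\qquad W^i_\pm=\nu^i+A^i_\pm ,
\ee
where $a,b$ are positive functions and $A_\pm$ are connections on $\Sigma$ whose difference $E=A_+-A_-$ is an oriented coframe. Expand the curvatures as $F^i_\pm=f_\pm^{il}\wt E^l$, and for a matrix $f$ put $[f]_k=\epsilon_{kil}f^{il}$. We call $C$ a {\it data set} if it is smooth, the matrix $N=af_+-bf_-^T$ has positive definite symmetric part, and
\be\label{constr}
[f_+]=-\nabla\log a,\qquad [f_-]=\nabla\log b,\qquad \det N=16a^2b^2 .
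\ee
Gradients are taken in the coframe $E$. Finally, define a function $\chi$ on $M$ by $\Omega|_{\rm orbit}=-\chi\,\nu^{123}$. Up to a constant factor this is the scalar $\phi^3$ of \cite{K17}. On a slice, $\chi=a-b$.

\bigskip
\noindent{\bf Theorem 1.} {\it (i) In every Lorentzian solution of (\ref{feq}) the gradient of $\chi$ is timelike, and the pull-back of $\Omega$ over any spacelike slice is a data set.

(ii) Every data set is the initial value of a unique maximal Lorentzian solution on $(T_-,T_+)\times P$, where $t$ is proper time along the normal geodesics. On compact time intervals the solution depends continuously on the data in the $C^\infty$ topology. If two data sets agree over an open set $U\subset\Sigma$, the solutions agree over the $\bar g$-domain of dependence of $U$.}

\bigskip
\noindent{\bf Theorem 2.} {\it (i) Linearise (\ref{feq}) and its consequence $d\,{}^*\Omega=0$ about any Lorentzian solution. For a covector $\xi\neq0$ on $M$, the kernel of the principal symbol modulo diffeomorphisms is zero unless $\xi$ is $\bar g$-null. For null $\xi$ it has dimension three, and $\delta\bar g$ maps it isomorphically onto the symmetric bilinear forms on the transverse plane $\xi^\perp/\xi$.

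(ii) Every $\Sigma$ carries a data set $C_*$, with constant $\chi=\chi_*$, such that the nearby data sets with $\chi=\chi_*$, modulo $\SU$ gauge transformations, are in bijection with an open set of the following free data: a conformal class, a transverse traceless tensor, and two functions. Two of these data sets give isomorphic solutions exactly when they are related by a diffeomorphism of $\Sigma$ preserving the orientation and spin structure.}

\bigskip
The free data thus amount to $2+2+1+1=6$ functions on $\Sigma$.

We call a solution {\it asymptotically de Sitter} if $T_+=\infty$ and the metric $\bar g=-dt^2+q_t$ has three properties: it is future timelike and null geodesically complete, $e^{-2t}q_t$ converges in $C^2$ to a Riemannian metric, and the curvature in orthonormal frames containing $\partial_t$ tends to that of unit de Sitter space.

\bigskip
\noindent{\bf Theorem 3.} {\it The data set $C_*$ can be chosen so that all data sets near it have asymptotically de Sitter developments. The same holds for all data sets near the one induced by (\ref{dS}) on any slice $t=t_0>0$. No symmetry on $\Sigma$ is assumed.}

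\bigskip
Theorem 1 is proved in Sections \ref{sec:split} and \ref{sec:cauchy}, Theorem 2 in Section \ref{sec:dof}, and Theorem 3 in Section \ref{sec:global}.

\subsection{Relation to earlier work}

The $6+1$ form of (\ref{feq}) is a version of Hitchin's flow \cite{Hitchin}. It was developed for all signatures in \cite{CLSS}. The general existence theorems for such flows, and for Killing spinors in arbitrary signature, assume real analytic data \cite{CLSS}, \cite{AMM}, \cite{CSD}. They give neither continuous dependence on smooth data nor a domain of dependence. For Riemannian $G_2$ holonomy there are smooth data with no development \cite{Bryant}. Smooth data are known to evolve in the different problem of null parallel spinors on Lorentzian manifolds \cite{Lischewski}, \cite{LL}. Split $G_2$ structures with a 4-dimensional Abelian symmetry were related to minimal submanifolds, including Lorentzian ones, in \cite{Baraglia}. We know of no earlier well-posedness or stability theorem for (\ref{feq}).

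Several of our tools are borrowed. Invariant 3-forms in six dimensions were related to connections on a 3-manifold in \cite{HKS}. Constructing an Einstein metric first and a spinor afterwards is the strategy of \cite{AMM}, \cite{CSD}. Evolving curvature by the Bianchi identities is standard in relativity \cite{Friedrich96}, as is the conformal method \cite{York}. The stability of de Sitter space in General Relativity is due to Friedrich \cite{Friedrich86}, with extensions in \cite{Anderson}, \cite{Ringstrom}. Those theorems concern metrics with one time direction, so we prove the estimate that we need directly.

\section{The $6+1$ split}
\label{sec:split}

In this section we reduce the constraints to equations on $\Sigma$ and prove Theorem 1(i).

\subsection{Geodesic gauge}

Take a spacelike slice of $M$, and let $t$ be proper time along the geodesics normal to its preimage $P$. The normal exponential map is equivariant, and in these coordinates (\ref{normal}) holds with $\theta=dt$. With $d$ now the derivative along $P$, the equations $d\Omega=4\,{}^*\Omega$ and $d\,{}^*\Omega=0$ become
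\be\label{flow}
dC=2\omega^2,\qquad \dot C=d\omega+4\hat C,\qquad \omega\dot\omega=d\hat C .
\ee
Near a given pair, the pairs $(C,\omega)$ of the form (\ref{normal}) are cut out by the seven independent conditions
\be\label{alg}
\omega C=0,\qquad \omega^3=3C_+C_- .
\ee
A form has type $(p,q)$ if it has degree $p$ in the $\alpha^i$ and $q$ in the $\beta^i$.

\subsection{Parametrisation by two connections}

The kernels of $C_\pm$ in $TP$ are invariant null 3-planes. The orbits are definite, so both kernels are transverse to them and define connections $W_\pm$. Hence $\alpha=-Q_+W_+$ and $\beta=Q_-W_-$ for some matrices $Q_\pm$. This gives (\ref{C}) with $2a=\det Q_+$ and $2b=\det Q_-$. Putting $m=Q_+^TQ_-$ we also get
\be\label{m}
\omega=\tfrac12m_{ij}W_+^iW_-^j,\qquad g|_P=-m_{ij}W_+^i\cdot W_-^j,\qquad \det m=4ab .
\ee
Conversely, (\ref{C}) and (\ref{m}) with $ab\ne0$ define a pair of the form (\ref{normal}) whenever $W_\pm$ together form a coframe, which is the case exactly when $E$ is a coframe on $\Sigma$. We use $E$ to orient the slice.

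The orbits are negative definite when the symmetric part $m_s$ of $m$ is positive. Writing $m_{ij}=(m_s)_{ij}+\epsilon_{ijk}y_k$ we then have
\be\label{detm}
4ab=\det m=\det m_s+m_s(y,y)\geq\det m_s>0 .
\ee
Reversing the normal sends $\omega$ to $-\omega$ and exchanges $C_\pm$, so it sends $(a,b)$ to $(-b,-a)$. We fix the time orientation by $a,b>0$.

\subsection{Computation of the constraints}

For $W=\nu+A$ and $F=dA+\wt A$ we have
\be\label{dW}
dW^i+\epsilon^{ijk}A^jW^k=\wt W^i+F^i,\qquad d(W^{123})=F^i\wt W^i .
\ee
To decompose $dC$ by type we substitute
\[
E^k=W_+^k-W_-^k,\qquad \wt E^l=\wt W_+^l+\wt W_-^l-\epsilon^{ljk}W_+^jW_-^k .
\]
The result is
\be
dC=\big(\nabla a+a[f_+]\big)_kW_-^kW_+^{123}+\big(\nabla b-b[f_-]\big)_kW_+^kW_-^{123}-N^{il}\,\wt W^i_+\wt W^l_- .
\ee
On the other hand $2\omega^2=-(\cof m)^{il}\wt W^i_+\wt W^l_-$, where $\cof m=(\det m)(m^T)^{-1}$. So $dC=2\omega^2$ consists of the first two equations (\ref{constr}) and $\cof m=N$. The equations $\cof m=N$ and $\det m=4ab$ are together equivalent to
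\be\label{mN}
\det N=16a^2b^2,\qquad m=4ab\,(N^T)^{-1}.
\ee
Moreover, $m$ has positive symmetric part if and only if $N$ does. Thus data sets are precisely the invariant solutions of $dC=2\omega^2$ with negative definite orbits, and $\omega$ is recovered from (\ref{mN}).

\subsection{The scalar field as a clock}

Restrict the second equation (\ref{flow}) to an orbit. An exact invariant top form on a compact group vanishes, so $d\omega$ drops out and $\dot\chi=4(a+b)$. Every unit timelike vector $n$ is normal to some local slice. By (\ref{detm}),
\be
n(\chi)^2=16(\chi^2+4ab)\geq16(\chi^2+\det m_s)>0 .
\ee
The bound does not depend on $n$, because $-m_s$ is the orbit metric. A covector whose absolute value has a positive lower bound on the unit hyperboloid is timelike. This completes the proof of Theorem 1(i).

Since $[N]=-\nabla\chi$, the matrix $m$ is symmetric on the level sets of $\chi$. Therefore $|d\chi|^2=-16(\chi^2+\det m_s)$. This is the split analogue of an identity for the multi-moment map of a $T^3$ action \cite{RS}.

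\subsection{Metric variables}

Let $h=E^i\cdot E^i$, let $\varpi$ be its spin connection, and let $\G$ be its Einstein tensor in the frame $E$. The curvature of $\varpi$ is $\G^{il}\wt E^l$. Write
\[
A^i_\pm=\varpi^i+K^{ij}E^j\pm\tfrac12E^i,\qquad K^{ij}=S^{ij}+\epsilon^{ijk}w_k,
\]
with $S$ symmetric. Then
\be\label{f}
f_\pm=\G+{\rm curl}\,K+\cof(K\pm\tfrac12),\qquad ({\rm curl}\,K)^{il}=\epsilon^{lmn}\nabla_mK^{in}.
\ee
We have $f_+-f_-=\tr K-K^T$, so the difference of the two vector constraints gives
\be\label{w}
w=-\tfrac12\nabla\log(ab).
\ee
Because $w$ is a gradient, $[{\rm curl}\,K]=\nabla\tr S-{\rm div}\,S$. Also $[\cof K]=2Sw$. The sum of the vector constraints is therefore
\be\label{mom}
{\rm div}\,S+S\,\nabla\log(ab)=\nabla\Big(\tr S+\tfrac12\log\frac ab\Big).
\ee
Modulo $\SU$ gauge transformations, a coframe is a metric together with a spin structure. With the latter fixed, a data set is thus a quadruple $(h,S,a,b)$ subject to (\ref{mom}), to $\det N=16a^2b^2$, and to the open positivity conditions.

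\section{The Cauchy problem}
\label{sec:cauchy}

We now prove Theorem 1(ii). The components of an invariant tensor or spinor in an invariant frame are functions on $M$. On such fields the 7D wave operator has principal part $\bar g^{\mu\nu}\partial_\mu\partial_\nu$, which is hyperbolic. A global invariant frame on $P$ is provided by $W_\pm$.

We use the description of $\Omega$ by its metric and a unit spinor $\psi$. In it the field equations read $\D\psi=0$, with $\D_a=\nabla_a-\frac12\gamma_a$. The facts about spinors and hyperbolic equations that we quote are stated in the Appendix.

\subsection{The solution to first order}

Given a data set, define $\dot C$ and $\dot\omega$ on $P$ by (\ref{flow}). This is possible because multiplication by $\omega$ is an isomorphism from 2-forms to 4-forms. We claim that $(\dot C,\dot\omega)$ is tangent to (\ref{alg}).

The form $dC_+$ has types $(3,1)$ and $(2,2)$, and $dC_-$ has types $(1,3)$ and $(2,2)$. Their sum is of type $(2,2)$, so each of them is. Hence $\dot\omega$ has type $(1,1)$, and $\dot\omega C=0$. Also $\omega\dot C=\omega\, d\omega=\frac14ddC=0$. For the last condition we use $\omega\hat C=0$ to get
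\[
(C_+C_-)^{\displaystyle\cdot}=\hat C\dot C=\hat C\,d\omega=\omega\,d\hat C=\omega^2\dot\omega .
\]
This proves the claim.

By varying the coframe $\alpha,\beta$ linearly in $t$ we therefore obtain an invariant form $\Omega_0=dt\,\omega_t+C_t$ satisfying (\ref{flow}) at $t=0$. Its metric $g_0$ and spinor $\psi_0$ obey $\D\psi_0=0$ at the points of $P$. So the components of the curvature of $\D$ tangent to $P$ annihilate $\psi_0$. The second identity (\ref{spin-id}) then gives
\be\label{einst-constr}
({\rm Ein}(g_0)+15g_0)(\partial_t,\cdot)=0\quad\mbox{on }P ,
\ee
since no non-zero vector annihilates a unit spinor. These are the constraint equations for ${\rm Ric}=6g$. They involve only the first and second fundamental forms of $P$.

\subsection{Construction of the metric}

Let $V^c$ be the $g$-trace of the difference of the Levi-Civita connections of $g$ and $g_0$. Consider
\be
R_{ab}-\nabla_{(a}V_{b)}=6g_{ab}
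\ee
for an invariant metric $g$ with the same 1-jet as $g_0$ along $P$. The principal part is $-\frac12\bar g^{\mu\nu}\partial_\mu\partial_\nu g_{ab}$. This is a quasilinear wave system on $\R\times\Sigma$ with spacelike initial surface, so it has a smooth solution for short time.

We remove $V$ by Choquet-Bruhat's argument \cite{CB}. On $P$ we have $V=0$ by construction, and then $\nabla V=0$ by (\ref{einst-constr}). The contracted Bianchi identity gives $\nabla^a\nabla_aV_b+R_b{}^cV_c=0$. For invariant $V$ this is a linear wave system on $M$. Hence $V=0$ and ${\rm Ric}=6g$.

\subsection{Construction of the spinor}

On invariant spinors, $\gamma^a\D_a$ is a first-order operator on $M$ whose square is a wave operator. So there is an invariant solution of
\be
\gamma^a\D_a\psi=0,\qquad \psi|_P=\psi_0 .
\ee
Put $\Phi_a=\D_a\psi$, so that $\gamma^a\Phi_a=0$. Since ${\rm Ric}=6g$, the first identity (\ref{spin-id}) gives $\gamma^a(\D_a\Phi_b-\D_b\Phi_a)=0$. Therefore
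\be\label{Phi}
\gamma^a\D_a\Phi_b=\nabla_b(\gamma^a\Phi_a)-\tfrac12\gamma^a\gamma_b\Phi_a=\Phi_b .
\ee
On $P$ the tangential components of $\Phi$ vanish, because $g$ and $g_0$ have the same 1-jet. The normal component vanishes by $\gamma^a\Phi_a=0$. Uniqueness for the Dirac-type equation (\ref{Phi}) now gives $\Phi=0$.

Thus $\psi$ is a Killing spinor, and in particular has constant length. The 3-form defined by $(g,\psi)$ is a real invariant solution of (\ref{feq}) with the given data. It is Lorentzian for short time, and we can put it in geodesic gauge.

\subsection{A symmetric hyperbolic system}

For the rest of the theorem, and for Theorem 3, we need evolution equations in geodesic gauge. Take any Lorentzian solution. Let $e_0=\partial_t$, and let $e_I$, $I=1,\ldots,6$, be an invariant orthonormal frame of the slices that is parallel along $e_0$. Its Gram matrix $\eta_{IJ}$ has signature $(3,3)$ and is used to move indices. Define $\kappa,\Gamma,\Psi$ by
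\[
\nabla_Ie_0=e_I+\kappa_I{}^Je_J,\qquad \Gamma_{IJK}=g(\nabla_Ie_J,e_K),\qquad \Psi_{abcd}=R_{abcd}-g_{ac}g_{bd}+g_{ad}g_{bc}.
\]
Since ${\rm Ric}=6g$, the tensor $\Psi$ is traceless. Put $\E_{J|ab}=\Psi_{0Jab}$ and $\B_{IJ|ab}=\Psi_{IJab}$. The vanishing of torsion and the definition of curvature give
\be\label{ode}
\begin{aligned}
\partial_te_I&=-e_I-\kappa_I{}^Je_J,\\
\partial_t\kappa_{IJ}&=-2\kappa_{IJ}-\kappa_I{}^L\kappa_{LJ}-\E_{I|0J},\\
\partial_t\Gamma_{IJK}&=-\Gamma_{IJK}-\kappa_I{}^L\Gamma_{LJK}-\E_{I|JK}.
\end{aligned}
\ee

The Bianchi identity and its contraction give
\[
\nabla_0\Psi_{IJab}=\nabla_I\Psi_{0Jab}-\nabla_J\Psi_{0Iab},\qquad \nabla_0\Psi_{0Jab}=\nabla^I\Psi_{IJab}.
\]
Let $\simeq$ denote equality up to terms bilinear in $(\kappa,\Gamma)$ and $(\E,\B)$ with constant coefficients. To this accuracy we may use $\nabla_Ie_0=e_I$ and $\nabla_Ie_J=\eta_{IJ}e_0$, which give
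\begin{align*}
\nabla_I\Psi_{0J0K}&\simeq e_I\Psi_{0J0K}-\Psi_{IJ0K}-\Psi_{0JIK},\\
\nabla_I\Psi_{0JKL}&\simeq e_I\Psi_{0JKL}-\Psi_{IJKL}-\eta_{IK}\Psi_{0J0L}+\eta_{IL}\Psi_{0J0K},\\
\nabla^I\Psi_{IJab}&\simeq e^I\Psi_{IJab}-6\Psi_{0Jab}.
\end{align*}
In the last line the first index pair contributes $-5$. The second contributes $-1$, by tracelessness when $ab=0K$ and by the cyclic identity when $ab=KL$. Using the cyclic identity once more we arrive at
\be\label{maxwell}
\begin{aligned}
\partial_t\E_{J|ab}&\simeq e^I\B_{IJ|ab}-6\E_{J|ab},\\
\partial_t\B_{IJ|0K}&\simeq e_I\E_{J|0K}-e_J\E_{I|0K}-3\B_{IJ|0K},\\
\partial_t\B_{IJ|KL}&\simeq e_I\E_{J|KL}-e_J\E_{I|KL}-2\B_{IJ|KL}\\
&\qquad-\eta_{IK}\E_{J|0L}+\eta_{IL}\E_{J|0K}+\eta_{JK}\E_{I|0L}-\eta_{JL}\E_{I|0K}.
\end{aligned}
\ee
We regard (\ref{ode}), (\ref{maxwell}) as a closed system on $\R\times\Sigma$ for independent unknowns $e,\kappa,\Gamma,\E,\B$.

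This system is symmetric hyperbolic although $\eta$ is indefinite. The Lorentzian condition says that $q^{-1}=\eta^{IJ}\pi_*e_I\otimes\pi_*e_J$ is positive. Define
\be\label{H}
H^{IJ}=2\,q(\pi_*e^I,\pi_*e^J)-\eta^{IJ}.
\ee
This is $\eta$ with its sign reversed on the vertical directions, so it is positive definite. It is a smooth function of the $\pi_*e_I$, unchanged by their common rescaling. For a covector $\xi$ on $\Sigma$, with components $\xi_I=\xi(\pi_*e_I)$, we have
\be\label{key}
H^{IJ}\xi_J=\eta^{IJ}\xi_J .
\ee
For each pair $ab$, the spatial symbol of (\ref{maxwell}) consists of exterior multiplication of the 1-form $\E$ by $\xi$ and $\eta$-contraction of the 2-form $\B$ with $\xi$. By (\ref{key}) the latter is also the $H$-contraction, so the two operations are adjoint for $H$. The symmetriser is therefore $H$ on the form indices of $\E,\B$ and the Euclidean product on everything else. The eigenvalues of the symbol are $0$ and $\pm|\xi|_q$.

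\subsection{Uniqueness and causality}

A data set and a choice of initial frame determine the initial values of all the unknowns. Indeed, $\Gamma$ is computed from $g|_P$, $\kappa$ from (\ref{flow}), and $\Psi$ from the Gauss and Codazzi equations and tracelessness.

The frame in turn determines $\Omega$. The equation $\nabla_0\Omega=i_{e_0}{}^*\Omega=\hat C$ shows that the frame components of $\omega$ are constant in $t$, and that those of $C_\pm$ are multiplied by $e^{\pm t}$. Uniqueness for (\ref{feq}) thus follows from uniqueness for the hyperbolic system.

Now take the maximal solution of (\ref{ode}), (\ref{maxwell}) with $q>0$, and define $\Omega$ from its frame as just described. Consider the times $t_1\geq0$ such that on $[0,t_1]$ this form solves (\ref{flow}) and $\kappa,\Gamma,\E,\B$ have their geometric meaning. This set contains an initial interval, by local existence and uniqueness. It is closed by continuity. It is open, because we can apply local existence to the data set at $t_1$ and then uniqueness for the hyperbolic system. So it is all of $[0,T_+)$, and the same argument applies to the past.

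The maximal solutions of the two problems therefore coincide. Continuous dependence and the domain of dependence property are inherited from the hyperbolic system, whose characteristic speeds do not exceed the speed of light of $\bar g$. This proves Theorem 1.

\section{The three degrees of freedom}
\label{sec:dof}

\subsection{Polarisations}

A variation of $\Omega$ consists of a variation $\delta g$ and a variation $\delta\psi=Z\cdot\psi$, with $Z$ a vector. The principal symbol of the variation of $\D_a\psi$ is $\xi_a\delta\psi$ plus a non-zero constant multiple of $\xi_b\,\delta g_{ca}\gamma^{bc}\psi$, see \cite{BG}. A 2-form acts on $\psi$ through the cross product defined by $\Omega$. After rescaling $Z$, and identifying vectors with covectors, the symbol equation becomes
\be
\xi\times\delta g(Y)=\xi(Y)\,Z\qquad\mbox{for all }Y .
\ee
Let $L=\ker\xi\subset TX$, and let $\N$ be the kernel of the cross product with $\xi$. The equation determines $Z$ from $\delta g$, and it is solvable exactly when $\delta g(L)\subset\N$. Diffeomorphisms give $\delta g=\xi\cdot Y'$ with $Y'$ arbitrary. So $\delta g$ modulo diffeomorphisms is the same as its restriction to $L\times L$.

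If $\xi$ is not null, then $\N=\R\xi$ and this restriction vanishes.

The stabiliser of $\Omega$ is transitive on non-zero null covectors, so in the null case we may take $\xi=\alpha^1$. Its dual vector is proportional to $\partial_{\beta^1}$, and $2i_{\partial_{\beta^1}}\Omega=-\theta\alpha^1+\beta^2\beta^3$. Hence
\[
\N={\rm span}(\partial_{\beta^1},\partial_{\alpha^2},\partial_{\alpha^3}),\qquad \N^\perp=\N\oplus\R\,\partial_\theta\subset L .
\]
The condition is now $\delta g(L,\N^\perp)=0$. Its solutions modulo diffeomorphisms are the symmetric forms on the 2-dimensional space $L/\N^\perp$.

It remains to identify this space on $M$. Represent the transverse plane by a spacelike 2-plane annihilated by $\xi$, and lift it horizontally. The metric $g$ is positive on the lift and non-positive on $\N^\perp$, so the lift maps isomorphically onto $L/\N^\perp$. On horizontal vectors $\delta g=\delta\bar g$. This proves Theorem 2(i). The traceless forms on the transverse plane are the two graviton polarisations, and the trace is a breathing mode of helicity zero.

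\subsection{Data on an arbitrary 3-manifold}
\label{sec:data}

Every closed 3-manifold has a metric of negative Ricci curvature \cite{GY}, \cite{Lohkamp}. By Bochner's formula its conformal class has no conformal Killing fields. By the negative case of the Yamabe problem the class contains a metric $h_0$ of scalar curvature $-2$.

We look for data with $a,b$ constant and $S=h/6$. The value $1/6$ will matter in Section \ref{sec:small}. Equation (\ref{mom}) is then satisfied, and (\ref{f}) gives
\be\label{bg}
f_+=\tfrac49+\G,\qquad f_-=\tfrac19+\G,\qquad N=n+(a-b)\G,\qquad n=\tfrac19(4a-b).
\ee
For a small parameter $x>0$ and an unknown function $z$ put
\be
a=\frac{(1+x)(4-x)^3}{16\cdot9^3\,x^2},\qquad b=xa,\qquad h=\frac{a-b}{nx}\,e^{2z}h_0 .
\ee
Then $16a^2b^2=n^3(1+x)$ and $N=n(1+x\G_z)$, where $\G_z$ is the Einstein endomorphism of $e^{2z}h_0$. The remaining constraint is $\det(1+x\G_z)=1+x$, that is
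\be\label{yamabe}
\tr\G_z+x\,\tr\cof\G_z+x^2\det\G_z=1 .
\ee
Here $\tr\G_z=e^{-2z}(1+2\Delta z+|\nabla z|^2)$. So $x=0$, $z=0$ is a solution. The linearisation in $z$ at this point is $2(\Delta-1)$, an isomorphism of Sobolev spaces $H^8\to H^6$. The implicit function theorem gives solutions $z_x$ with $z_x\to0$ in $H^8$. For small $x$ they are smooth by elliptic regularity, the linearisation at $z_x$ is still elliptic and invertible, and $N>0$. We take $C_*$ to be one of these data sets and denote its metric by $h_*$.

\subsection{The free data}

Consider quadruples $(h,S,a,b)$ near $C_*$, with $h,a,b$ in $H^8$ and $S$ in $H^7$, and with $a=b+\chi_*$. Following York \cite{York}, write
\be
h=e^{2z}\tilde h,\qquad S=\tfrac13\tau h+T+{\cal K}Y .
\ee
Here $\tilde h$ has the volume form of $h_*$, the tensor $T$ is transverse and traceless for $\tilde h$, and ${\cal K}$ is the conformal Killing operator of $\tilde h$. As $h_*$ has no conformal Killing fields, the elliptic operator ${\rm div}\,{\cal K}$ is invertible for $\tilde h$ near $h_*$. The decomposition is therefore unique and continuous.

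We treat $(\tilde h,T,\tau,b)$ as parameters. Equation (\ref{mom}) and $\det N=16a^2b^2$ are then a smooth equation for $(Y,z)\in H^8\times H^8$, with values in $H^6\times H^6$. At the background values of the parameters and $Y=0$, equation (\ref{mom}) holds for every $z$. So the derivative in $(Y,z)$ is triangular. Its diagonal entries are ${\rm div}\,{\cal K}$ and a non-zero multiple of the linearisation of (\ref{yamabe}). Both are elliptic and invertible. Hence for all nearby parameters there is a unique small solution $(Y,z)$, and it is smooth when the parameters are. This is the bijection of Theorem 2(ii).

No freedom of slicing remains. By Theorem 1(i), $\chi$ increases strictly along the $t$-lines, so the initial slice is the whole level set $\chi=\chi_*$. An equivariant isomorphism of solutions preserves $\chi$, and so restricts to an isomorphism of data sets. The converse follows from uniqueness. This proves Theorem 2.

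The condition $\chi=\chi_*$ loses no solutions near the background, because in each of them this level set is a spacelike graph over $\Sigma$.

\section{Expanding solutions}
\label{sec:global}

We first give a criterion for global existence, and then check it for the two families in Theorem 3. Norms and derivatives refer to a fixed global frame on $\Sigma$.

\subsection{The energy estimate}

Write $u=(\E,\B,\kappa,\Gamma)$.

\bigskip
\noindent{\bf Criterion.} {\it For every $\Lambda>1$ there is $\delta>0$ with the following property. Suppose that a data set has an invariant orthonormal frame with $\pi_*e_I=\ell\,\hat e_I$, where $0<\ell\leq1$ is a constant and
\be\label{crit}
\|\hat e\|_{H^4}\leq\Lambda,\qquad \eta^{IJ}\hat e_I\otimes\hat e_J\geq\Lambda^{-1},\qquad \|u\|_{H^4}<\delta .
\ee
Then its development is asymptotically de Sitter.}

\bigskip
To prove this, define $\hat e$ at later times by $\pi_*e_I=\ell e^{-t}\hat e_I$. Split $u$ into three blocks. Let $u_1$ consist of the components of $\E,\B$ with $ab=0K$, let $u_2$ consist of those with $ab=KL$, and let $u_3=(\kappa,\Gamma)$. The system (\ref{ode}), (\ref{maxwell}) takes the form
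\be\label{sys}
\partial_t\hat e_I=-\kappa_I{}^J\hat e_J,\qquad \partial_tu=\ell e^{-t}{\cal A}^I\hat e_I(u)-{\cal M}u+{\cal T}u+{\cal Q}(u,u).
\ee
All of ${\cal A}^I,{\cal M},{\cal T},{\cal Q}$ have constant coefficients. The matrices ${\cal A}^I$ preserve the blocks. The matrix ${\cal M}$ is diagonal with entries in $\{1,2,3,6\}$ and commutes with the symmetriser. The matrix ${\cal T}$ is strictly triangular: $u_1$ sources $u_2$ and $u_3$, and $u_2$ sources $u_3$.

Work on a time interval on which the first two bounds (\ref{crit}) hold with $2\Lambda$ in place of $\Lambda$. There $H$ and $H^{-1}$ are bounded in $C^1$ in terms of $\Lambda$. Define
\be
{\cal F}^2=\sum_{j=1}^3\vartheta^{2j}\sum_{|k|\leq4}\int_\Sigma|\partial^ku_j|^2 ,
\ee
where the pointwise norm is that of the symmetriser. With these weights ${\cal T}$ has norm $O(\vartheta)$. We fix $\vartheta=\vartheta(\Lambda)$ so that this norm is at most $1/4$. Below, $c_1,c_2$ depend only on $\Lambda$.

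In $\frac12\frac{d}{dt}{\cal F}^2$ the terms ${\cal M}$ and ${\cal T}$ contribute at most $-\frac34{\cal F}^2$. The principal term is symmetric. Integration by parts and the estimate
\[
\|[\partial^k,\hat e_I]u\|_{L^2}\leq{\rm const}\,\|\hat e\|_{H^4}\|u\|_{H^4},\qquad |k|\le4,
\]
bound its contribution by $c_1e^{-t}{\cal F}^2$. The space $H^4$ is an algebra, and $|\partial_tH|$ is bounded by a multiple of $|\kappa|$. So ${\cal Q}$ and $\partial_tH$ contribute at most $c_1{\cal F}^3$. Altogether
\be
\frac12\frac{d}{dt}{\cal F}^2\leq\Big(-\frac34+c_1e^{-t}+c_1{\cal F}\Big){\cal F}^2 .
\ee
As long as $c_1{\cal F}\leq1/4$, this and the first equation (\ref{sys}) imply
\be\label{decay}
{\cal F}(t)\leq e^{c_1}e^{-t/2}{\cal F}(0),\qquad \|\partial_t\hat e\|_{H^4}\leq c_2\,\delta\,e^{-t/2}.
\ee
For small $\delta$ these bounds strictly improve all the assumptions made. They therefore hold on $[0,T_+)$. In particular $q$ stays positive. The full frame $e_I$ obeys a linear ordinary differential equation with bounded coefficients, so it cannot degenerate in finite time. The continuation principle gives $T_+=\infty$.

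\subsection{The asymptotic geometry}

By (\ref{decay}) the metrics $e^{-2t}q_t=\ell^{-2}(\eta^{IJ}\hat e_I\otimes\hat e_J)^{-1}$ converge in $H^4\subset C^2$ to a Riemannian metric. By (\ref{ode}) and (\ref{decay}), the first two time derivatives of $\ell^2e^{-2t}q_t$ are $O(\delta e^{-t/2})$ in $H^4$. So the intrinsic curvature of the slices tends to zero, and their shape operator tends to the identity while its first derivatives tend to zero. The Gauss, Codazzi and Riccati equations then show that the curvature of $\bar g$ tends to that of unit de Sitter space.

For small $\delta$ we also have $\dot q>0$. A future directed causal geodesic $(t,y)$ satisfies $t''=-\frac12\dot q(y',y')\leq0$, so $t$ grows at most linearly in the affine parameter. As $\Sigma$ is compact, $t\to\infty$ on every future inextendible causal geodesic. Such geodesics are therefore complete, and the criterion is proved.

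\subsection{Solutions on an arbitrary 3-manifold}
\label{sec:small}

We show that the data of Section \ref{sec:data} satisfy (\ref{crit}) for small $x$, with $\Lambda$ independent of $x$. Take $E$ to be the rescaling of a fixed $h_0$-orthonormal coframe, so that $x^{1/2}E$ converges as $x\to0$. Estimates for forms below refer to the $H^5$ norms of their components in the coframe $W_\pm$. We have
\[
a\sim x^{-2},\qquad b\sim x^{-1},\qquad m=\mu(1+x\G_z)^{-1},\qquad \mu=4ab/n\sim x^{-1},
\]
with $\G_z$ bounded in $H^6$.

By (\ref{dW}) the structure functions of $W_\pm$ are bounded. From the null coframe $-\mu^{1/2}W_+$, $\mu^{-1/2}mW_-$ of $g|_P$ we form an orthonormal frame by taking sums and differences. For this frame $\Gamma=O(x^{1/2})$. The vectors $x^{-1}\pi_*e_I$ converge, and $x^2q$ tends to a positive multiple of $h_0$. This gives the first two bounds (\ref{crit}) with $\ell=x$.

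To estimate $\kappa$ we use (\ref{flow}). The last equation reads $\omega\dot\omega=2\omega^2-2dC_-$, and $dC_-=O(x^{-1})$. Hence
\be\label{omega-dot}
\dot\omega=2\omega+O(1).
\ee
Next, $d\omega=\frac\mu2\,d(E^iW_-^i)+O(1)$. Since $A_-=\varpi-\frac13E$, equation (\ref{dW}) gives
\[
d(E^iW_-^i)=-\tfrac23\wt E^iW_-^i-E^i\wt W_-^i-(\tr f_-)E^{123}.
\]
The $(1,2)$ parts of the three forms on the right are $-2$, $1$ and $1$ times $W_+^i\wt W_-^i$. By (\ref{bg}) the total coefficient is
\be
\tfrac43-1-\big(\tfrac13+\tr\G\big)=-\tr\G=O(x).
\ee
This cancellation is the reason for choosing $S=h/6$. It follows that $\dot C^{(1,2)}=O(1)$, while $\dot C^{(2,1)}=O(x^{-1})$.

Now write $\dot A^i_\pm=U^{ij}_\pm E^j$. From (\ref{C}),
\[
\dot C^{(2,1)}=a\,U_+^{ij}W_-^j\wt W_+^i,\qquad \dot C^{(1,2)}=b\,U_-^{ij}W_+^j\wt W_-^i ,
\]
so $U_\pm=O(x)$. Then (\ref{m}) and (\ref{omega-dot}) give $\dot m=2m+O(1)$, and thus $\dot g=2g+O(1)$ on $P$. In the orthonormal frame this says $\kappa=O(x)$.

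The Gauss and Codazzi equations and tracelessness now give $\Psi=O(x)$ in $H^4$. Hence $\|u\|_{H^4}\to0$ as $x\to0$. We fix $x$ so small that (\ref{crit}) holds with strict inequalities. The frame and $u$ depend continuously on the data, so (\ref{crit}) holds in a neighbourhood of $C_*$. This is the first part of Theorem 3.

\subsection{Stability of the de Sitter solution}

For (\ref{dS-metric}) use the frame dual to $\frac c2\sigma^i,\frac s2\nu^i$ on the slice $t=t_1$, and take $\ell=1/\cosh t_1$. Then $\hat e$ does not depend on $t_1$, and $\Gamma=O(e^{-t_1})$. The eigenvalues of $\kappa$ are $\tanh t_1-1$ and $\coth t_1-1$. All these quantities are constant on the slice, so $\Psi$ also tends to zero. Thus (\ref{crit}) holds strictly for large $t_1$. By continuous dependence, data close enough to those of (\ref{dS}) at $t_0$ evolve up to $t_1$ and satisfy (\ref{crit}) there. This completes the proof of Theorem 3.

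There are infinitely many independent perturbations to which this applies. In the de Sitter data $h$ is round, $a\neq b$ are constants, and $S$ is a constant multiple of $h$. Keep these constants and vary $h$. The only constraint is then $\det N=16a^2b^2$. Its linearisation in the conformal factor is a non-zero multiple of the operator $\Delta+3$ of the unit sphere, which is invertible on antipodally even functions. So every antipodally symmetric conformal class near the round one contains a data set.

\section{Discussion}

We have shown that the theory of \cite{K17} contains a real Lorentzian scalar-tensor theory with a causal initial value problem. Its three degrees of freedom appear both as polarisations of waves on the light cone and as six free functions labelling exact solutions that exist for all future time.

The results have limits. The $\SU$ invariance is essential, because without it the characteristic cone has signature $(3,4)$ and the identity (\ref{key}) is lost. The parametrisation by free data is local in the space of solutions. We have proved nothing about the past of these solutions, about positivity of energy, or about the quantum theory.

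The results also bear on the question, raised in \cite{K16}, \cite{K17}, of whether the scalar can settle to a constant so that General Relativity is approximated. By Theorem 1(i), no solution in the Lorentzian sector has constant $\phi$, even locally. In the solutions of Theorem 3 the fibres expand at the same asymptotic rate as space. Holding $\phi$ fixed in this sector would require a change of the action, and it would be interesting to know whether this can be done without losing hyperbolicity.

\section*{Appendix}

\subsection*{Facts about spinors}

In signature $(3,4)$ the spinors are real and 8-dimensional. We use $\gamma_a\gamma_b+\gamma_b\gamma_a=-2g_{ab}$. Clifford multiplication is skew for the invariant inner product. For a unit spinor $\psi$, the map $Y\mapsto Y\cdot\psi$ is an isometry onto $\psi^\perp$. A split 3-form is equivalent to a metric with a spin structure and a unit spinor up to sign, and $\gamma^{ab}\psi=\pm\Omega^{abc}\gamma_c\psi$.

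With the appropriate overall sign of the $\gamma_a$, each of
\[
(d\Omega-4\,{}^*\Omega,\ d\,{}^*\Omega)\qquad\mbox{and}\qquad Y\mapsto\nabla_Y\Omega-i_Y{}^*\Omega
\]
is at every point an injective linear function of $\D\psi$. For the compact form see \cite{FG}, \cite{FKMS}. The statement is linear algebra over the complexified group, so it holds for the split form as well; the split theory is developed in \cite{Kath}.

The curvature ${\cal R}_{ab}$ of $\D$ is the spin representation of the algebraic curvature tensor $\Psi_{abcd}=R_{abcd}-g_{ac}g_{bd}+g_{ad}g_{bc}$. The usual contractions give, with non-zero universal constants $k_1,k_2$,
\be\label{spin-id}
\gamma^a{\cal R}_{ab}=k_1({\rm Ric}-6g)_{ab}\gamma^a,\qquad \gamma^{abc}{\cal R}_{bc}=k_2({\rm Ein}+15g)^{ab}\gamma_b .
\ee
In particular (\ref{feq}) implies ${\rm Ric}=6g$.

\subsection*{Facts about hyperbolic equations}

We use the following results for smooth data on a closed manifold, see \cite{CB}, \cite{Kato} and \cite{Taylor}, Chapter 16. Quasilinear wave systems with spacelike initial surface have unique local smooth solutions, and so do first-order systems with a smooth positive symmetriser. For the latter, solutions depend continuously on the data, and the domain of dependence is governed by the characteristic cone. Such a solution continues as long as it is bounded in $C^1$ and takes values in a compact subset of the domain of hyperbolicity.

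If a linear first-order operator $D$ squares to a wave operator, its Cauchy problem is uniquely solvable. For existence one solves $D^2\psi=0$ with $D\psi=0$ initially, and applies uniqueness for $D^2$ to $D\psi$.

\subsection*{Verification of the de Sitter solution}

In (\ref{C}), (\ref{m}) take
\[
A_\pm=\mp\frac cs\,\sigma,\qquad a=\frac{e^ts^3}{16},\qquad b=\frac{e^{-t}s^3}{16},\qquad m_{ij}=\frac{s^2}4\delta_{ij}.
\]
Then $\det m=4ab$, and we obtain (\ref{dS}) and (\ref{dS-metric}). Here $f_\pm=e^{\pm t}/(4c)$, so $N=s^4/16=\cof m$ and the constraints hold. With $X_1=\nu^i\wt\sigma^i$ and $X_2=\wt\nu^i\sigma^i$ we find
\begin{align*}
d\omega&=\frac{sc}4(X_1+X_2),\\
\hat C&=\frac{sc}8\big(c^2\sigma^{123}-s^2\nu^{123}+s^2X_2-c^2X_1\big),\\
\dot C&=\frac{sc}4\big(2c^2\sigma^{123}-2s^2\nu^{123}+(c^2+s^2)(X_2-X_1)\big).
\end{align*}
Using $c^2-s^2=1$ gives $\dot C=d\omega+4\hat C$. Together with the constraints, this is (\ref{feq}).

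\end{document}
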